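\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hd}{\mathrm H_d}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Iterated minmax and viscosity solution of the\\ Hamilton-Jacobi equation by a direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Q.~Wei proved that the minmax solution of the Hamilton-Jacobi equation, restarted at the points of finer and finer subdivisions of time, tends to the viscosity solution. We give a short direct proof, without critical point theory or extraction of subsequences. It also shows that the convergence is uniform on the whole space, with an error at most proportional to the mesh.
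\end{abstract}

\noindent{\it Keywords\/}: Hamilton-Jacobi equation, viscosity solution, iterated minmax, generating family

\noindent{\it AMS classification\/}: 35D40, 35F21, 37J05, 49L25

\section{Introduction}

Given a compactly supported $C^2$ Hamiltonian $H$ on $[0,T]\times T^*\R^d$ and a Lipschitz function $v$ on $\R^d$, we study the problem
\[
\mbox{(H-J)}\qquad
\begin{cases}
\p_t u+H(t,x,\p_x u)=0,\\
u(0,x)=v(x).
\end{cases}
\]
Its \emph{characteristics} are the solutions $(X,Y)$ of $\dot X=\p_yH(\tau,X,Y)$, $\dot Y=-\p_xH(\tau,X,Y)$. Their projections to $\R^d$ may cross, so that even smooth data call for weak solutions. Two kinds are available. The \emph{viscosity solution} \cite{CL83,CEL} is defined by inequalities on test functions. The \emph{minmax solution} of Sikorav and Chaperon \cite{Ch} is selected topologically from a generating family.

When $H$ is not convex in the momentum the two can differ. Answering a question of Chaperon, Wei \cite{Wei} showed that the difference disappears in the limit if the minmax is restarted at each point of a subdivision $\zeta$ of $[0,T]$ whose mesh $|\zeta|$ tends to zero.

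The proof in \cite{Wei} locates the Clarke derivative of the minmax by means of deformation lemmas for Lipschitz functions. This yields estimates in space, in time and in the initial datum. The Arzel\`a-Ascoli theorem then provides a limit, which is identified through a semigroup property, short time classical solutions and the uniqueness theorem. Roos \cite{Roos} treats a larger class of Hamiltonians with an axiomatic critical value selector, again through estimates, compactness and uniqueness; the contact case is in \cite{Cas}. As noted in \cite{Wei}, one can also appeal to the general theorems on monotone schemes \cite{Soug,BS}, once their hypotheses have been checked for the minmax.

\bigskip
Our purpose is to replace all this by a comparison over a single time step. The minmax and the viscosity solution obey the same two-sided bound \eqref{succ}. For the minmax, one restricts the generating family to two planes. For the viscosity solution, one writes down a test function. Completing a square shows that \eqref{succ} propagates inequalities of the form $f(x)-g(x')\le b+\frac\kappa2|x-x'|^2$, and an induction gives Theorem~\ref{main}: the iterated minmax is uniformly within $O(|\zeta|)$ of the viscosity solution. To our knowledge this rate is new; the general estimates for monotone schemes \cite{CL84,Soug} are of order $|\zeta|^{1/2}$.

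Beyond calculus and elementary singular homology, we use only the existence of the viscosity solution, which the statement presupposes. No lemma of \cite{Wei} and no comparison or convergence theorem is assumed.

Several ingredients have a history. The generating family is that of Chaperon and Sikorav. Lemma~\ref{gen} is classical, and Lemma~\ref{planes} is the usual linking argument. Two-sided bounds of Hopf type were obtained, under structural assumptions, for viscosity solutions in \cite{BF} and for minmax solutions in \cite{BC}. Bernard \cite{Ber} compared the two solutions through classical ones when $v$ is semi-concave. Doubling the variables comes from \cite{CL83,CEL}, and separating them again by two paraboloids is familiar from \cite{CIL} and from Ilmanen's insertion lemma (see \cite{Ber2}). Lions and Souganidis \cite{LS} combine doubling with test functions carried by characteristics in their theory of stochastic equations.

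\section{Generating family and minmax}

This section sets up the objects that occur in the theorem. Norms are Euclidean, and $xy$ denotes the scalar product. We put $M:=\sup|\p_xH|$ and fix a bound $c>0$ for the operator norm of the Hessian of $H$ with respect to $(x,y)$. A \emph{step} is an interval $[s,t]\subset[0,T]$ with $0<t-s\le 1/(4c)$. Whenever a step is fixed, we write
\[
\lambda:=2c(t-s)\le\tfrac12 .
\]

\subsection{The generating function of a step}

\begin{lem}\label{gen}
Let $[s,t]$ be a step. For each $(x,y)$ there is exactly one characteristic with $X(t)=x$ and $Y(s)=y$. Set
\begin{equation}\label{phi}
\xi(x,y):=X(s),\qquad
\phi(x,y):=\int_s^t\big(Y\dot X-H(\tau,X,Y)\big)\,\dd\tau-y\big(x-\xi(x,y)\big).
\end{equation}
Then $\xi$ is $\lambda$-Lipschitz in $y$, the function $\phi$ is $C^1$ and Lipschitz, and
\[
\p_y\phi=\xi-x,\qquad |\p_x\phi|\le M(t-s).
\]
\end{lem}

\begin{proof}
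By Gronwall's lemma, the flow from time $s$ to time $t$ differs from the identity by a $C^1$ map with Lipschitz constant at most $\theta:=e^{\lambda/2}-1\le\lambda/(2-\lambda)<1$. Hence $(X(s),Y(s))\mapsto(X(t),Y(s))$ is a $C^1$ diffeomorphism, and
\[
|\xi(x,y)-\xi(x,y')|\le\theta\big(|\xi(x,y)-\xi(x,y')|+|y-y'|\big).
\]
As $\theta/(1-\theta)\le\lambda/(2-2\lambda)\le\lambda$, the claim on $\xi$ follows. By Hamilton's equations, the differential with respect to $(x,y)$ of the integral in \eqref{phi} is $\int_s^t(Y\,\dd\dot X+\dot Y\,\dd X)\,\dd\tau=Y(t)\,\dd x-y\,\dd\xi$. Therefore
\[
\dd\phi=(Y(t)-y)\,\dd x+(\xi-x)\,\dd y,
\]
where $|Y(t)-y|\le M(t-s)$ and $|\xi-x|\le(t-s)\sup|\p_yH|$.
\end{proof}

\subsection{Minmax of a function quadratic at infinity}

We call $S:\R^d\times\R^d\to\R$ \emph{quadratic at infinity} if $S(z,y)+zy$ is Lipschitz, and we write $S^a:=\{S\le a\}$. Homology has coefficients in $\Z_2$.

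\begin{defn}\label{mm}
For $a$ large, $\Hd(S^a,S^{-a})\simeq\Z_2$. A relative cycle $\sigma$ representing the generator is a \emph{descending cycle}. The \emph{minmax} of $S$ is
\[
\mu(S):=\inf_\sigma\,\max_{|\sigma|}S,
\]
where $\sigma$ ranges over the descending cycles and $|\sigma|$ is the image of $\sigma$.
\end{defn}

This is the standard definition, used in \cite{Wei}. Any sufficiently high and low levels can replace $\pm a$ without changing $\mu(S)$. For completeness, these facts are checked in the appendix.

\begin{lem}\label{planes}
Let $S$ be quadratic at infinity, and let $P,P'$ be transverse affine $d$-planes in $\R^{2d}$. Suppose that $S$ tends to $-\infty$ at infinity on $P$ and is bounded below on $P'$. Then large discs of $P$ centred at $P\cap P'$ are descending cycles, and
\[
\inf_{P'}S\le\mu(S)\le\max_PS .
\]
\end{lem}

\begin{proof}
Take $a$ so large that $P\subset S^a$ and $P'\cap S^{-a}=\emptyset$. Inclusion induces a map
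\[
\Z_2\simeq\Hd(S^a,S^{-a})\longrightarrow\Hd(\R^{2d},\R^{2d}\setminus P')\simeq\Z_2 .
\]
A large disc of $P$ centred at $P\cap P'$ has its boundary in $S^{-a}$, and it generates the group on the right. It is thus a descending cycle, which gives the upper bound. Every descending cycle has the same nonzero image, so it meets $P'$. This gives the lower bound.
\end{proof}

\begin{cor}\label{mono}
If $S_1,S_2$ are quadratic at infinity and $S_1\le S_2+b$ with $b\in\R$, then $\mu(S_1)\le\mu(S_2)+b$.
\end{cor}

\begin{proof}
Since $\mu(S_2+b)=\mu(S_2)+b$, we may take $b=0$. By Lemma~\ref{planes} with $P=\{z=y\}$ and $P'=\{z=-y\}$, one disc is a descending cycle for both functions. So the inclusion $(S_2^a,S_2^{-a})\subset(S_1^a,S_1^{-a})$ preserves the generator, and every descending cycle for $S_2$ is one for $S_1$.
\end{proof}

\begin{defn}
For a step $[s,t]$ and a Lipschitz function $f$ on $\R^d$, the \emph{generating family} and the \emph{minmax operator} are\footnote{In \cite{Wei} the operator is also defined on long intervals, by composing several generating functions. When $t-s<c^{-1}\ln2$ a single one suffices and the definition is the present one. No other case occurs as $|\zeta|\to0$.}
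\[
S_f(x;z,y):=f(z)+(x-z)y+\phi(x,y),\qquad R_s^tf(x):=\mu\big(S_f(x;\cdot,\cdot)\big).
\]
\end{defn}

By Lemma~\ref{gen}, $S_f(x;\cdot,\cdot)$ is quadratic at infinity. Translating $z$ does not change its minmax, and $S_f(x;x+z,y)=f(x+z)-zy+\phi(x,y)$ is Lipschitz in $x$ with constant $\Lip(f)+M(t-s)$. By Corollary~\ref{mono}, so is $R_s^tf$. The minmax operators can therefore be composed.

\section{Comparison of minmax and viscosity solutions}

The following property is all that we shall need to know about either solution.

\begin{defn}
Let $f$ be Lipschitz. A function $F:\R^d\to\R$ is a \emph{successor} of $f$ over the step $[s,t]$ if, for all $x,p\in\R^d$,
\begin{equation}\label{succ}
\min_z\Big\{S_f(x;z,p)+\frac{|z-\xi(x,p)|^2}{2\lambda}\Big\}
\le F(x)\le
\max_z\Big\{S_f(x;z,p)-\frac{|z-\xi(x,p)|^2}{2\lambda}\Big\}.
\end{equation}
\end{defn}

Both extrema exist, because $S_f(x;\cdot,p)$ is Lipschitz.

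\subsection{Minmax solutions}

\begin{prop}\label{Rsucc}
Over any step $[s,t]$, the function $R_s^tf$ is a successor of $f$.
\end{prop}

\begin{proof}
Fix $x,p$, and write $\xi=\xi(x,p)$ and $S=S_f(x;\cdot,\cdot)$. By Lemma~\ref{gen}, $\p_yS(z,y)=\xi(x,y)-z$ is $\lambda$-Lipschitz in $y$. Hence
\[
\big|S(z,y)-S(z,p)+(z-\xi)(y-p)\big|\le\frac\lambda2|y-p|^2 .
\]
In particular,
\begin{align*}
S(z,y)&\le S(z,p)-\frac{|z-\xi|^2}{2\lambda}\quad\text{on }P:=\{z-\xi=\lambda(y-p)\},\\
S(z,y)&\ge S(z,p)+\frac{|z-\xi|^2}{2\lambda}\quad\text{on }P':=\{z-\xi=-\lambda(y-p)\}.
\end{align*}
As $S(\cdot,p)$ is Lipschitz, Lemma~\ref{planes} applies to these two planes and yields \eqref{succ}.
\end{proof}

\subsection{Viscosity solutions}

\begin{defn}
A continuous function $u$ on $[0,T]\times\R^d$ with $u(0,\cdot)=v$ is a \emph{viscosity solution} of (H-J) if the following holds. Whenever $\psi$ is $C^1$ near a point of $(0,T)\times\R^d$ and $u-\psi$ has a local maximum (resp.\ minimum) at that point, $\p_t\psi+H(t,x,\p_x\psi)$ is $\le0$ (resp.\ $\ge0$) there.
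\end{defn}

It is classical that, for $H\in C^2_c$ and $v$ Lipschitz, (H-J) has a unique Lipschitz viscosity solution \cite{CL83,CL86}. We denote it by $u$. Its uniqueness will play no role.

\begin{prop}\label{usucc}
Over any step $[s,t]$, the function $u(t,\cdot)$ is a successor of $u(s,\cdot)$.
\end{prop}

\begin{proof}
Fix $x,p$, and let $(X,Y)$ be the characteristic with $X(t)=x$ and $Y(s)=p$. Let $B$ be the maximum in \eqref{succ} for $f=u(s,\cdot)$. For $s\le\tau<t$ and $z\in\R^d$, put
\[
r:=z-X(\tau),\qquad k:=\frac1{2c(t-\tau)},
\]
so that $k\ge k(s)=1/\lambda\ge1$ and $\dot k=2ck^2$. Given $\delta>0$, define
\[
\psi(\tau,z):=B-\int_\tau^t(Y\dot X-H)+Y(\tau)\,r+\frac k2\big(|r|^2+\delta\big).
\]
Here and below, $H$ and its derivatives are evaluated along the characteristic when no argument is shown. By Hamilton's equations,
\[
\p_\tau\psi+H(\tau,z,\p_z\psi)
=\Big[H(\tau,X+r,Y+kr)-H-\p_xH\,r-\p_yH\,kr\Big]+ck^2\big(|r|^2+\delta\big).
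\]
By Taylor's formula, the bracket has absolute value at most $\frac c2(1+k^2)|r|^2\le ck^2|r|^2$. The right-hand side is thus positive, and $u-\psi$ has no local maximum in $(s,t)\times\R^d$.

By \eqref{phi} and the choice of $B$, we have $u<\psi$ at $\tau=s$. Moreover, $u-\psi\le C(1+|r|)-\frac12|r|^2-\frac12k\delta$ for some constant $C$, and $k\to\infty$ as $\tau\to t$. Hence $\{u\ge\psi\}$ is a compact subset of $(s,t)\times\R^d$. It must be empty, since otherwise it would contain a local maximum of $u-\psi$. Setting $z=X(\tau)$ and letting first $\delta\to0$, then $\tau\to t$, we obtain $u(t,x)\le B$.

For the lower bound, let $B$ be the minimum in \eqref{succ} and replace $k$ by $-k$ in $\psi$. The bracket obeys the same bound and the last term changes sign, so $u-\psi$ has no local minimum. The same argument shows that $\{u\le\psi\}$ is empty, whence $u(t,x)\ge B$.
\end{proof}

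\subsection{Convergence of the iterated minmax}

\begin{lem}\label{double}
Let $F,G$ be successors of $f,g$ over a step $[s,t]$. Let $b\in\R$ and $0<\kappa\le1/(2\lambda)$. If
\[
f(z)-g(z')\le b+\frac\kappa2|z-z'|^2\quad\text{for all }z,z',
\]
then
\[
F(x)-G(x')\le b+\frac\kappa2|x-x'|^2+M(t-s)|x-x'|\quad\text{for all }x,x'.
\]
\end{lem}

\begin{proof}
Fix $x,x'$. Since $\phi$ is Lipschitz, we can choose $p$ maximizing
\[
\chi(p):=(x-x')p-\frac{|p|^2}{2\kappa}+\phi(x,p)-\phi(x',p).
\]
Write $\xi=\xi(x,p)$ and $\xi'=\xi(x',p)$. By Lemma~\ref{gen}, the equation $\dd\chi(p)=0$ reads $\xi-\xi'=p/\kappa$. Hence, for all $z,z'$,
\begin{align*}
S_f(x;z,p)-S_g(x';z',p)
&=\chi(p)+f(z)-g(z')-(z-z')p+\frac{|p|^2}{2\kappa}\\
&\le\chi(p)+b+\frac\kappa2\big|(z-\xi)-(z'-\xi')\big|^2\\
&\le\chi(p)+b+\frac{|z-\xi|^2}{2\lambda}+\frac{|z'-\xi'|^2}{2\lambda}.
\end{align*}
The upper bound in \eqref{succ} for $F$ and the lower bound for $G$ now give $F(x)-G(x')\le b+\chi(p)$. Finally, $(x-x')p-|p|^2/(2\kappa)\le\frac\kappa2|x-x'|^2$ and $\phi(x,p)-\phi(x',p)\le M(t-s)|x-x'|$.
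\end{proof}

\begin{defn}
Let $\zeta=\{0=t_0<\dots<t_n=T\}$ be a subdivision whose mesh $|\zeta|:=\max_i(t_{i+1}-t_i)$ is at most $1/(4c)$. The \emph{iterated minmax solution} $u_\zeta$ is given by $u_\zeta(0,\cdot)=v$ and
\[
u_\zeta(t,\cdot):=R_{t_i}^t\,u_\zeta(t_i,\cdot)\qquad\text{for }t_i<t\le t_{i+1}.
\]
\end{defn}

\begin{thm}\label{main}
Let $H\in C_c^2([0,T]\times T^*\R^d)$, let $v$ be $L$-Lipschitz with $L>0$, and let $u$ be the viscosity solution of {\rm(H-J)}. For every subdivision $\zeta$ with $|\zeta|\le1/(4c)$,
\[
\sup_{[0,T]\times\R^d}|u_\zeta-u|\le 2c\,(L+MT)^2\,|\zeta| .
\]
In particular, along any sequence of subdivisions whose mesh tends to zero, the iterated minmax solutions converge uniformly to the viscosity solution.
\end{thm}

\begin{proof}
Put $\varepsilon:=4c(L+MT)|\zeta|$ and $q(r):=\frac\varepsilon2+\frac{|r|^2}{2\varepsilon}$, so that $q(r)\ge|r|$. We claim that, for all $t\in[0,T]$,
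\begin{equation}\label{ind}
|u_\zeta(t,x)-u(t,x')|\le(L+Mt)\,q(x-x')\quad\text{for all }x,x'.
\end{equation}
This holds at $t=0$ because $v$ is $L$-Lipschitz. Suppose that it holds at $s=t_i$, and let $t_i<t\le t_{i+1}$. By Propositions~\ref{Rsucc} and~\ref{usucc}, $u_\zeta(t,\cdot)$ and $u(t,\cdot)$ are successors of $u_\zeta(s,\cdot)$ and $u(s,\cdot)$. We apply Lemma~\ref{double} to them, in both orders, with
\[
b=(L+Ms)\frac\varepsilon2,\qquad\kappa=\frac{L+Ms}\varepsilon\le\frac1{4c|\zeta|}\le\frac1{2\lambda}.
\]
This gives
\[
|u_\zeta(t,x)-u(t,x')|\le(L+Ms)\,q(x-x')+M(t-s)|x-x'|\le(L+Mt)\,q(x-x').
\]
So \eqref{ind} follows by induction on $i$. Taking $x'=x$ proves the theorem.
\end{proof}

\begin{rem}
The initial time $0$ can be replaced by any other. Also, once $u$ is given, the compact support served only to bound the first and second derivatives of $H$ in $(x,y)$. The proof therefore covers the case where $H$ and $v$ are periodic in $x$ and $H$ is compactly supported in $y$.
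\end{rem}

\appendix
\section{Sublevel sets of a function quadratic at infinity}

We verify the standard facts behind Definition~\ref{mm}. Let $E:=\{z=-y\}$, and split $\eta=(z,y)$ as $\eta_++\eta_-\in E\oplus E^\perp$. Up to an additive constant,
\[
S(\eta)=\tfrac12|\eta_+|^2-\tfrac12|\eta_-|^2+\ell(\eta),
\]
where $\ell$ is $\Lambda$-Lipschitz and $\ell(0)=0$. Thus $S\ge-\Lambda^2/2$ on $E$, $S\le\Lambda^2/2$ on $E^\perp$, and $|S|\le2\Lambda^2$ on the ball $|\eta|\le\Lambda$. Fix any levels $a>2\Lambda^2$ and $b<-2\Lambda^2$.

Along the flow $e^{-\tau}\eta_++e^\tau\eta_-$, the derivative of $S$ is at most $-|\eta|^2+\Lambda|\eta|$ for almost every time. This is negative outside the ball, so $S^a$ and $S^b$ are forward invariant. Since
\[
S(\eta)\le\big(\Lambda|\eta_+|+\tfrac12|\eta_+|^2\big)+\big(\Lambda|\eta_-|-\tfrac12|\eta_-|^2\big),
\]
the flow eventually carries each compact subset of $\R^{2d}$ into $S^a$, and each compact subset of $\R^{2d}\setminus E$ into $S^b$. Singular chains have compact images, so the inclusions $S^a\subset\R^{2d}$ and $S^b\subset\R^{2d}\setminus E$ induce isomorphisms in homology. Hence
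\[
\Hd(S^a,S^b)\simeq\Hd(\R^{2d},\R^{2d}\setminus E)\simeq\Z_2 .
\]
The minmax is then the infimum of the $m\ge b$ for which $\Hd(S^m,S^b)\to\Hd(\R^{2d},\R^{2d}\setminus E)$ is nonzero. This description does not involve $a$. It does not depend on $b$ either: every such $m$ is at least $\inf_ES\ge-\Lambda^2/2$, and for $b'<b$ the inclusion $S^{b'}\subset S^b$ induces an isomorphism in homology.

\end{document}
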